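# An elementary proof that complex-hyperbolic Einstein Dehn filling fails in dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Cerbo and Golla constructed, for every $e\ge1$, a complex-hyperbolic surface whose cusps all have Euler number $e$ and whose Dehn filling has no Einstein metric. We deduce this from Hirzebruch's four-cusped surface in a few lines, using one linear form on $\mathbb Z^4$. We then construct the complex-hyperbolic metric on Hirzebruch's surface by classical function theory. The proof uses neither the Tian–Yau uniformization theorem nor the theorems of Waldhausen and Laudenbach–Poénaru.

## 1. Introduction

We use the conventions of [DG]. A *complex-hyperbolic surface* is a quotient of the unit ball $\mathbb B^2\subset\mathbb C^2$ by a torsion-free lattice in $\mathrm{PU}(2,1)$. Let $N_e$ be the oriented disc bundle over $T^2$ whose zero section has self-intersection $-e$. A cusp $Y\times[0,\infty)$ is *torus-like with Euler number $e$* if $Y\cong-\partial N_e$. A *Dehn filling* truncates the cusp and attaches $N_e$ by an orientation-reversing diffeomorphism of the boundaries.

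**Theorem 1** ([DG, Theorem 1.1]). *For every integer $e\ge1$ there is a complex-hyperbolic surface $X_e$ with four cusps, all torus-like with Euler number $e$, such that no Dehn filling of all its cusps admits an Einstein metric.*

### Previous work

The only earlier proof I know is that of [DG]. It starts from a surface $X_1$ found by Hirzebruch [Hir], which Holzapfel [Hol] identified as a Picard modular surface. Hirzebruch's covers of $X_1$ realize square values of $e$. Stover [Sto, §3] gave explicit four-cusped cyclic covers of odd prime power degree. Di Cerbo and Golla obtained all $e$ and drew the conclusion about Einstein metrics.

### What is new

We keep Hirzebruch's configuration of curves and the Hitchin–Thorpe obstruction. We replace each of the other three steps.

| Step | In [DG] | Here |
|---|---|---|
| Euler number $e$ | Counting hyperplanes over $\mathbb F_p$, then induction on the prime factors of $e$ | One linear form, the same for all $e$ |
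| Independence of the gluing | Theorems of Waldhausen and Laudenbach–Poénaru | Additivity of Euler characteristic and signature |
| Complex-hyperbolic metric | Equality case of the logarithmic Bogomolov–Miyaoka–Yau inequality [TY], which rests on a Monge–Ampère equation | An explicit potential, checked using Stokes, Liouville, Fatou and Cauchy |

The linear form is a variant of Stover's that works in every degree. Uniqueness of the filling is not needed, because we treat all gluings at once.

For a reader who takes the complex-hyperbolic structure on $X_1$ as known, Section 2 is the whole proof. Section 3 constructs that structure, so no uniformization theorem for surfaces is quoted. Its method is that of Picard [Pic], Deligne–Mostow [DM] and Thurston [Thu] for the weights $\frac13(1,1,1,1,2)$; see also [Loo]. We carry it out directly on $X_1$, where no monodromy group, orbifold or metric completion is needed. Section 4 recovers the noncompact theorem of [DG].

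We use two standard facts about the Euler characteristic $\chi$ and the signature $\tau$.

* **Hitchin–Thorpe inequality** [Hit, Tho]. A closed oriented Einstein 4-manifold satisfies $2\chi\ge3|\tau|$.
* **Additivity** (due to Novikov for $\tau$; see [Kir, §II.5]). Both $\chi$ and $\tau$ add when compact oriented 4-manifolds are glued along whole boundary components by orientation-reversing diffeomorphisms.

## 2. Proof of Theorem 1

Let $\zeta=\exp(\pi i/3)$, so that $\zeta^2=\zeta-1$. Put $\mathcal O=\mathbb Z[\zeta]$ and $L=\mathcal O^2\subset\mathbb C^2$. Through every point of $L$ draw the complex lines of slopes $0,1,\zeta,\infty$. These four families of lines are
$$w\in\mathcal O,\qquad w-z\in\mathcal O,\qquad w-\zeta z\in\mathcal O,\qquad z\in\mathcal O. \tag{1}$$
Since $1$, $\zeta$ and $\zeta-1$ are units, distinct lines meet only in $L$.

For a sublattice $\Lambda\subset L$ of index $e$, let $Z_\Lambda$ be the torus $\mathbb C^2/\Lambda$ blown up at the $e$ points of $L/\Lambda$. Then $Z_\Lambda\cong T^4\#\,e\,\overline{\mathbb{CP}}{}^2$, so
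$$\chi(Z_\Lambda)=e,\qquad \tau(Z_\Lambda)=-e .$$
The lines (1) project to elliptic curves of self-intersection $0$, whose proper transforms in $Z_\Lambda$ are disjoint. Let $X_\Lambda$ be the complement of these proper transforms. It is a connected, unbranched, $e$-fold cover of *Hirzebruch's surface* $X_1:=X_L$. Section 3 proves the following.

**Proposition 2** (Hirzebruch, Holzapfel). *$X_1$ is a complex-hyperbolic surface. Hence so is every $X_\Lambda$.*

*Proof of Theorem 1.* Let $X_e=X_\Lambda$, where $\Lambda$ is the kernel of
$$\phi\colon L\to\mathbb Z/e,\qquad \phi(n_1+n_2\zeta,\ n_3+n_4\zeta)=n_1+n_4 .$$
The vectors
$$(1,0),\qquad(1,1),\qquad(\zeta,\zeta^2),\qquad(0,\zeta)$$
have slopes $0,1,\zeta,\infty$, and $\phi$ equals $1$ on each. So each of them generates $L/\Lambda$. There is therefore exactly one elliptic curve of each slope, and it passes through all $e$ blown-up points. Its proper transform has self-intersection $-e$. Thus $X_e$ has four cusps, all torus-like with Euler number $e$, and $Z_\Lambda$ is a Dehn filling of it.

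Any Dehn filling $M$ consists of four copies of $N_e$ and a compact manifold with interior $X_e$. The Euler characteristic and signature of each piece depend only on its interior. By additivity, $M$ has the same $\chi$ and $\tau$ as $Z_\Lambda$. Hence
$$2\chi(M)=2e<3e=3|\tau(M)|,$$
and $M$ has no Einstein metric. ∎

## 3. The metric on Hirzebruch's surface

A *configuration* is an unordered quadruple $a=(a_1,\dots,a_4)$ of complex numbers, no three of which are equal. We call the $a_k$ its roots, and put
$$q(t)=\prod_k(t-a_k),\qquad \eta=q(t)^{-1/3}\,dt,\qquad A(a)=\int_{\mathbb C}|q(t)|^{-2/3}\,d\,\mathrm{area}(t).$$
Locally uniformly in $a$, the integrand is $O(|t|^{-8/3})$ at infinity and $O(\sum_k|t-a_k|^{-4/3})$ on bounded sets. So $A$ is positive, finite and continuous. It satisfies
$$A(\mu a+\nu)=|\mu|^{-2/3}A(a). \tag{2}$$
We will attach to each point of $X_1$ a configuration, defined up to affine maps. The metric will be
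$$\Omega=-i\,\partial\bar\partial\log A .$$
Throughout, $\omega=\zeta^2=\exp(2\pi i/3)$.

### 3.1. The area is a Hermitian form

Suppose first that the roots are distinct. Choose a direction not parallel to any difference of two roots, and call it "down". Slit the plane downwards from each root, and number the roots from left to right. Fix a branch of $\eta$ on the slit plane.

Let $\gamma_k$ run up the left bank of the $k$th slit and down the right bank, and set $s_k=\int_{\gamma_k}\eta$. Pushing $\gamma_k$ off the slit to a fixed contour shows that $s_k$ is locally holomorphic in $a$. Large circles, and small circles about the roots, contribute nothing in the limit to the contour integrals in this subsection. So Cauchy's theorem gives
$$s=(s_1,\dots,s_4)\in V:=\{s\in\mathbb C^4: s_1+s_2+s_3+s_4=0\}.$$

The value of $\eta$ on a right bank is $\omega$ times its value on the left bank. Let $W$ be the primitive of $\eta$ that vanishes at the start of $\gamma_1$. Integrating along the left bank, we get
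$$s_k=(1-\omega)\int_\infty^{a_k}\eta,\qquad W(a_k)=\sum_{j<k}s_j+\frac{s_k}{1-\omega}. \tag{3}$$
Since $|\omega|=1$, the two banks cancel in $\int_{\gamma_k}\overline{(W-W(a_k))}\,dW$. Stokes' theorem now gives
$$A=\frac12\operatorname{Im}\sum_k\int_{\gamma_k}\overline W\,dW=\frac12\operatorname{Im}\sum_k\overline{W(a_k)}\,s_k=H(s),$$
where
$$H(s):=\frac12\operatorname{Im}\sum_{j<k}\bar s_js_k-\frac1{4\sqrt3}\sum_k|s_k|^2 .$$

To diagonalize $H$ on $V$, write $s_k=i^kF_0+(-1)^kF_1+(-i)^kF_2$. The first term of $H$ equals $\frac12\operatorname{Im}\big(\overline{(s_1+s_2)}(s_2+s_3)\big)=|F_0|^2-|F_2|^2$. Hence
$$\sqrt3\,H=(\sqrt3-1)|F_0|^2-|F_1|^2-(\sqrt3+1)|F_2|^2 .$$
So $\mathbb B=\{[s]\in\mathbb P(V):H(s)>0\}$ is a ball, and $-i\partial\bar\partial\log H$ is its complex-hyperbolic metric, up to a constant factor.

Each linear form $s_k$ is null for the dual of $H$, because $\frac1{\sqrt3-1}-1-\frac1{\sqrt3+1}=0$. In suitable unit-ball coordinates $\xi=(\xi_1,\xi_2)$, therefore,
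$$\log\frac{H(s)}{|s_k|^2}=\log\frac{1-|\xi|^2}{|1-\xi_1|^2}+\text{const}. \tag{4}$$
This is a fixed multiple of a Busemann function, so the length of its gradient is a universal constant.

### 3.2. The periods are local coordinates on the ball

**Lemma 3.** *Consider the configurations $(0,\alpha^3,1,1+\beta^3)$ for which $\{0,\alpha^3\}$ and $\{1,1+\beta^3\}$ are disjoint. Near any such $(\alpha_0,\beta_0)$, the periods define a holomorphic map $s(\alpha,\beta)\in V$ with $A=H(s)$, and $[s]$ is a local biholomorphism to $\mathbb B$.*

*Proof.* Choose any slit direction that is not parallel to a nonzero difference of roots at $(\alpha_0,\beta_0)$. Fix a contour around each of the resulting slits.

*Extension across double roots.* Suppose $\alpha_0=0$. First restrict $\alpha$ to a small sector in which $\alpha^3$ lies to the right of $0$. If $\beta_0=0$, restrict $\beta$ in the same way. Then $0=a_k$ and $\alpha^3=a_{k+1}$ for some $k$.

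The sum $s_k+s_{k+1}$ is an integral over a fixed contour, so it extends holomorphically to a polydisc about $(\alpha_0,\beta_0)$. By (3) and the substitution $t=\alpha^3r$,
$$\frac{s_{k+1}-\omega s_k}{1-\omega}=\int_0^{\alpha^3}\eta=\alpha\int_0^1\frac{dr}{\big(r(r-1)(\alpha^3r-1)(\alpha^3r-1-\beta^3)\big)^{1/3}}. \tag{5}$$
The last integral is holomorphic on a small polydisc. It does not vanish there, since at $\alpha=0$ it is a nonzero multiple of $\int_0^1(r(1-r))^{-1/3}dr$. These two independent combinations extend $s_k$ and $s_{k+1}$. The same argument applies to the other pair if $\beta_0=0$.

The identity $A=H(s)$ extends from the sectors to the polydisc. Indeed, both sides are continuous, and by §3.1 both are real-analytic on the connected dense set where the roots are distinct.

*Injectivity of the differential.* Let $(\dot\alpha,\dot\beta)$ be a tangent vector killed by $d[s]$, so that $\dot s=\kappa s$ for some $\kappa\in\mathbb C$. The form
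$$\theta=\dot\eta-\kappa\eta=\Big(\frac{\alpha_0^2\dot\alpha}{t-\alpha_0^3}+\frac{\beta_0^2\dot\beta}{t-1-\beta_0^3}-\kappa\Big)\eta$$
then has integral zero around each slit. So it has a primitive $G$ on the slit plane that tends to $0$ at infinity, both between the slits and outside them. In fact $G=O(|t|^{-1/3})$.

Along either bank of a slit we have $G(t)=\int_\infty^t\theta$. Hence $G$ jumps across the slit by the same factor as $q^{-1/3}$, and $g=q^{1/3}G$ is single-valued and holomorphic away from the roots. Moreover:

* At $0$ and $1$, the form $\theta$ has a singularity of order at most $2/3$. So $G$ is bounded and $g\to0$.
* Any other root $c$ is simple, and $G=O(|t-c|^{-1/3})$ there. So $g$ is bounded near $c$.
* At infinity, $g=O(|t|)$.

By Liouville's theorem, $g$ is a polynomial of degree at most one. It has two zeros, so $g=0$. Thus $\theta=0$, and $\alpha_0^2\dot\alpha=\beta_0^2\dot\beta=0$.

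If $\alpha_0=0$, applying $\dot s=\kappa s$ to (5) gives $\dot\alpha=0$ as well. The same holds for $\beta$. So $\dot\alpha=\dot\beta=0$ in all cases. ∎

### 3.3. The configuration attached to a point of $X_1$

Let $T$ be the group of maps $u\mapsto\omega^ku+\ell$ with $\ell\in(\omega-1)\mathcal O$. The quotient $\mathbb C/T$ is the Riemann sphere. One quotient map is the Weierstrass function $\wp'$ of the lattice $(\omega-1)\mathcal O$. It is ramified, with index $3$, exactly on $\mathcal O$, which consists of three orbits. Compose it with a Möbius map to obtain $f\colon\mathbb C\to\mathbb P^1$ with
$$f(0)=0,\qquad f(\mathcal O)=\{0,1,\infty\}.$$

Put $v=z+(\omega-1)w$. Then
$$v-z=(\omega-1)w,\qquad v-\omega z=(\omega-1)(w-z),\qquad v-\omega^2z=(\omega-1)(w-\zeta z).$$
So the first three families in (1) make up the set $f(z)=f(v)$. The fourth is the set $f(z)\in\{0,1,\infty\}$.

For $(z,w)$ off these lines, **let $a$ be the image of $(\infty,1,0,f(v))$ under a Möbius map that sends $f(z)$ to $\infty$.** This configuration is well defined up to affine maps.

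Translations by $\mathcal O$ normalize $T$. Translating $(z,w)$ by an element of $L$ therefore changes $f(z)$ and $f(v)$ by one and the same Möbius map, which permutes $\{0,1,\infty\}$. Hence the affine class of $a$ is defined on $X_1$ away from the exceptional curve. By (2), changing the local holomorphic representative of this class adds a pluriharmonic function to $\log A$. So $\Omega$ is well defined there too.

*Charts.* Let $p\in X_1$, and lift it to the blow-up of $\mathbb C^2$ along $L$. If $p$ is on the exceptional curve, take the lift over the origin. Otherwise, if $v(p)\in\mathcal O$, take a lift with $v(p)=0$. In every case we then have $f(z),f(v)\notin\{1,\infty\}$ at $p$.

The cube roots $x=f(z)^{1/3}$ and $y=f(v)^{1/3}$ are local coordinates on $\mathbb C^2$. Hence $x$ and $\lambda=y/x$ are local coordinates on $X_1$ at $p$. Off the exceptional curve this holds because $x\ne0$. On it, $(x,\lambda)$ is the standard blow-up chart, which misses only the proper transform of the deleted line $z=0$.

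At $p$ we have $x^3\neq1$. We also have $\lambda^3\ne1$, because the curves $\lambda^3=1$ were deleted. The Möbius map $t\mapsto x^3/(x^3-t)$ gives
$$a=\Big(0,\ \frac{x^3}{x^3-1},\ 1,\ \frac1{1-\lambda^3}\Big)=(0,\alpha^3,1,1+\beta^3), \tag{6}$$
where $\alpha=x(x^3-1)^{-1/3}$ and $\beta=\lambda(1-\lambda^3)^{-1/3}$. This formula extends $a$ over the exceptional curve. The functions $\alpha,\beta$ are again local coordinates, since
$$d\alpha=-(x^3-1)^{-4/3}dx,\qquad d\beta=(1-\lambda^3)^{-4/3}d\lambda .$$

The pairs $\{0,\alpha^3\}$ and $\{1,1+\beta^3\}$ are disjoint at $p$. For $x=0$ this is visible in (6). For $x\ne0$ they are the images of $\{\infty,1\}$ and $\{0,f(v)\}$.

By Lemma 3, $\Omega$ extends to a Kähler metric on all of $X_1$ that is locally holomorphically isometric to $\mathbb B$.

### 3.4. Completeness and finite volume

Let $D=Z_L\setminus X_1$. We claim that, as a point of $X_1$ tends to $D$, its configuration tends to $(0,0,0,1)$ up to order and affine maps.

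At a point of $D$ off the exceptional curve, $f(z)$ equals exactly one of the four entries $\infty,1,0,f(v)$. Choose the Möbius maps continuously near that point. Then one root tends to infinity while the other three stay bounded. At a point of $D$ on the exceptional curve, $x\to0$ and $\lambda^3\to1$ or $\infty$. Then (6) tends to $(0,0,1,\infty)$ or $(0,0,1,0)$. Dividing by the escaping root, when there is one, proves the claim.

*Completeness.* Near $D$, normalize $a$ so that the isolated root is $1$ and the other three have sum $0$. Put
$$P=\Big|\int_1^{+\infty}\eta\,\Big|,\qquad h=\log\frac{A}{P^2}.$$
As we approach $D$, we have $q\to t^3(t-1)$, so $P$ stays bounded. On the other hand $A\to\infty$ by Fatou's lemma, because $|t|^{-2}$ is not integrable at $0$. Thus $h\to\infty$.

The ratio $A/P^2$ is unchanged when an affine map is applied to both the configuration and the ray of integration. Near any given point, take the slits in Lemma 3 almost parallel to this ray. By (3) and Cauchy's theorem, $P=|s_k|/\sqrt3$ for the index $k$ of the isolated root. By (4), $h$ is finite and $|dh|$ is a universal constant. Every path leaving all compact subsets of $X_1$ therefore has infinite length.

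So $\Omega$ is complete. The universal cover of $X_1$ is then $\mathbb B$, and the deck group acts by holomorphic isometries.

*Finite volume.* Let $\Delta$ be the unit disc. Each point of $D$ is the centre of a coordinate bidisc that meets $X_1$ in $\Delta^*\times\Delta$. The inclusion $\Delta^*\times\Delta\to X_1$ lifts to a holomorphic map of universal covers $\Delta^2\to\mathbb B$. Such a map is Lipschitz for the product Poincaré metric: move a point and its image to the origins by automorphisms, and apply Cauchy's estimates.

The Poincaré metric of $\Delta^*$ has finite area near the puncture. So $\Omega$ has finite volume near each point of the compact set $D$, and hence on $X_1$. This proves Proposition 2 and completes the proof of Theorem 1. ∎

## 4. The noncompact theorem

A second linear form gives the companion result [DG, Theorem 1.2], which is stated there for $e>1$. As in [DG], *fibered cusp structure* means that the metric is asymptotic to a fibered cusp in the sense of [DW], each end being fibered in circles over a surface. Such metrics have finite volume.

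**Theorem 4.** *For every $e\ge1$ there is a complex-hyperbolic surface with $e+3$ torus-like cusps, three of Euler number $e$ and the rest of Euler number $1$, such that no Dehn filling of the first three admits a complete Einstein metric with fibered cusp structure.*

We use the Dai–Wei inequality [DW, Theorem 1.1 and Corollary 1.2], as [DG] does. For a complete Einstein metric with fibered cusps of Euler numbers $e_j>0$, it states that
$$\chi\ge\frac32\,\Big|\tau+\sum_j\Big(\frac{e_j}3-1\Big)\Big|,$$
and that equality forces the metric to be Ricci-flat.

*Proof.* Let $\Lambda$ be the kernel of $n_1\bmod e$. (These covers appear in [DG], and in [Sto] for prime powers.) The form $n_1$ equals $1$ on $(1,0)$, $(1,1)$ and $(1,\zeta)$, and vanishes on $\{0\}\times\mathcal O$. So there is one curve of each finite slope, passing through all $e$ blown-up points. There are also $e$ vertical curves, each passing through one of them. Thus $X_\Lambda$ has the required cusps.

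By additivity, any filling of the first three cusps has $\chi=e$ and $\tau=\tau(Z_\Lambda)-e\,\tau(N_1)=0$. It attains equality in the Dai–Wei inequality, so an Einstein metric of the stated kind would be Ricci-flat. As noted in [DW], finite volume rules this out: a complete noncompact manifold with $\mathrm{Ric}\ge0$ has infinite volume [Yau]. ∎
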